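\documentclass[twocolumn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defi}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\title{The gap alone protects entanglement in thermal states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give conditions for entanglement in a thermal state that use the ground state and the energy gap but not the partition function. For any Hamiltonian on $n$ qubits with gap $\Delta$, whose ground state has Meyer--Wallach entanglement $Q$, the thermal state is entangled at all temperatures below $\Delta/\ln(1+2/\sqrt Q)$. This value does not depend on $n$ and cannot be raised. It follows that a conjecture of Markham \emph{et al.} is true for extensive ground state entanglement and false for slower growth. Below the same temperature, every finite-range chain, and every finite-range commuting Hamiltonian, has extensive distillable entanglement. For general finite-range Hamiltonians in any dimension the Schmidt number diverges with $n$. No assumption is made on the density of states. A version for gapless systems and three examples are included.
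\end{abstract}

A large system in equilibrium is almost never found in its ground state, however cold it is. It is therefore not obvious that ground state entanglement says anything about thermal states. The hot end of the temperature scale is by now well understood. Thermal states of local Hamiltonians are fully separable above a size-independent temperature \cite{BLMT}. Its scaling is known \cite{PZC}, and for Pauli Hamiltonians so is the sharp constant \cite{Kiani}. Sharpness is shown there with specially built Hamiltonians, which leaves open when a given system must be entangled.

Several tests address that question. Markham, Anders, Vedral, Murao and Miyake \cite{MAVMM} showed that a thermal state is entangled if its ground state population exceeds $1/(1+R)$, where $R$ is the global robustness of the ground state. This condition has been applied to spin models \cite{Nakata,Sadiek}. Other tests use the mean energy \cite{Dowling} or structure factors \cite{Mathe}. Closest in spirit to the present work, Garratt and McGinley \cite{Garratt} compare thermal correlations with a thermal response function.

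All of these tests need thermal input. Such input can be controlled uniformly in the size for weakly interacting systems \cite{Henheik}, but a gap does not control it in general, because exponentially many levels may lie just above the gap. Estimating the ground state population from the gap gives thresholds that vanish in the thermodynamic limit \cite{MAVMM,Nakata}. Markham \emph{et al.} conjectured that, for realistic Hamiltonians, a fixed gap and a ground state entanglement that grows with the size should nevertheless give a nonzero threshold.

In this paper we remove the partition function from the problem. Separability does not depend on normalisation, and the unnormalised thermal operator approaches the ground state projector in operator norm at a rate set by the gap alone. This leads to a family of conditions whose last member implies that of \cite{MAVMM} and whose first member involves only the gap. We evaluate the first member, show that it is optimal, and decide the conjecture. We then prove that for lattice systems the surviving entanglement is large.

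\bigskip

Set $k_B=1$ and $\beta=1/T$. Let $H$ act on a space of dimension $D$, with levels $E_0<E_1\le E_2\le\dots$, ground state $\ket\psi$ and gap $\Delta=E_1-E_0$. The thermal state is $\rho=K/\tr K$, where
\begin{equation}
K=e^{-\beta(H-E_0)}=\proj\psi+M .
\end{equation}
Here $M\ge0$ annihilates $\ket\psi$, and its other eigenvalues are $x_i=e^{-\beta(E_i-E_0)}$. We write $x=x_1=e^{-\beta\Delta}$. In this notation the condition of \cite{MAVMM} reads $\sum_{i\ge1}x_i<R(\psi)$, where $R(\psi)$ is the least trace of a positive operator whose addition makes $\proj\psi$ separable. We replace the trace by a partial sum of eigenvalues.

\begin{defi}
Fix a partition into subsystems. The $k$-level robustness $R_k(\psi)$ is the minimum of the sum of the $k$ largest eigenvalues of $M$, over all $M\ge0$ such that $M\ket\psi=0$ and $\proj\psi+M$ is separable.
\end{defi}

The minimum exists, since $M=\one-\proj\psi$ is allowed.

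\begin{lemma}\label{lem}
The thermal state is entangled if, for some $k$,
\begin{equation}\label{eq:k}
x_1+\dots+x_k<R_k(\psi).
\end{equation}
The condition of \cite{MAVMM} implies the case $k=D-1$. The case $k=1$ is the best possible condition on $\psi$ and $\Delta$: whenever $R_1(\psi)<e^{-\beta\Delta}$, some Hamiltonian with ground state $\psi$ and gap $\Delta$ has a separable thermal state.
\end{lemma}

\begin{proof}
The first claim is the definition, and the second holds because $R_{D-1}\ge R$. For the third, take $M$ optimal for $R_1$ and put $K=(\proj\psi+M+\epsilon\one)/(1+\epsilon)$. This operator is separable and positive definite. Its top eigenvector is $\psi$, with eigenvalue $1$, and its second eigenvalue $(R_1+\epsilon)/(1+\epsilon)$ equals $e^{-\beta\Delta}$ for a suitable $\epsilon>0$. Take $H=-T\ln K$.
\end{proof}

The lemma is useful because $R_1$ does not decay with the size of the system. For a cut $A|B$, write $\ket\psi=\sum_ks_k\ket{kk}$ with $s_1\ge s_2\ge\dots$, assume $s_2>0$, and define
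\begin{equation}
\theta=\frac{2s_1s_2}{2+s_1s_2+\sqrt{(1-s_1^2)(1-s_2^2)}} .
\end{equation}

\begin{theorem}\label{th:gap}
(i) For every Hamiltonian with ground state $\psi$ and gap $\Delta$, the thermal state is distillable across $A|B$ if
\begin{equation}
T<\frac{\Delta}{\ln(1/\theta)} .
\end{equation}
(ii) For $H=\Delta(\one-\proj\psi)$ it is separable across $A|B$ if $x\ge s_1s_2/(1+s_1s_2)$. For this cut,
\begin{equation}\label{eq:sandwich}
\tfrac23s_1s_2\le\theta\le R_1(\psi)\le\frac{s_1s_2}{1+s_1s_2}.
\end{equation}
The last three quantities coincide for Schmidt rank two, in particular when $A$ is one qubit.
\end{theorem}

\begin{proof}
We use the partial transposition witness \cite{Peres}
\begin{align}
W&=\proj{12}+\proj{21}-\ket{11}\bra{22}-\ket{22}\bra{11}\nonumber\\
&=\Pi-2\proj\Phi .
\end{align}
Here $\Pi$ projects on the first two Schmidt vectors of each side, and $\ket\Phi=(\ket{11}+\ket{22})/\sqrt2$. The operator $W$ is the partial transpose of the unnormalised projector on $\ket{12}-\ket{21}$.

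We have $\bra\psi W\ket\psi=-2s_1s_2$. Since $0\le M\le x\one$, the first two terms of $W$ contribute at most $2x$ to $\tr WM$. Let $u,u'$ be the components of $\ket{11},\ket{22}$ orthogonal to $\psi$. The other two terms contribute $\tr M(-\ket u\bra{u'}-\ket{u'}\bra u)$. The operator in brackets has a single positive eigenvalue,
\[
\|u\|\|u'\|-\langle u|u'\rangle=\sqrt{(1-s_1^2)(1-s_2^2)}+s_1s_2 .
\]
Adding up, and using $\theta\le s_1s_2$, we find for $x<\theta$
\begin{equation}\label{eq:margin}
\tr WK\le-2s_1s_2\,(1-x/\theta)\le-2(\theta-x).
\end{equation}
The local projection $\Pi$ therefore leaves two qubits whose fidelity with $\Phi$ exceeds $1/2$, and such a state is distillable \cite{BDSW}. This proves (i). The argument applies to every admissible $M$, so also $\theta\le R_1$.

The separability claim in (ii) is the random robustness of Vidal and Tarrach \cite{VT}. We recall the reason. Averaging the projector on the product vector
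\begin{equation}\label{eq:phases}
\Big(\sum_k\sqrt{s_k}\,e^{it_k}\ket k\Big)\otimes\Big(\sum_l\sqrt{s_l}\,e^{-it_l}\ket l\Big)
\end{equation}
over independent uniform phases gives $\proj\psi+\sum_{k\ne l}s_ks_l\proj{kl}$. Hence $K=(1-x)\proj\psi+x\one$ is separable when $x/(1-x)\ge s_1s_2$, which also gives the upper bound on $R_1$. Finally, the square root in $\theta$ is at most $1-(s_1^2+s_2^2)/2\le1-s_1s_2$, and it equals $s_1s_2$ for Schmidt rank two.
\end{proof}

For $n$ qubits with ground state Bloch vectors $\mathbf b_j$, the Meyer--Wallach entanglement \cite{MW} is $Q=\frac1n\sum_j(1-|\mathbf b_j|^2)$.

\begin{cor}\label{cor}
Every $n$-qubit Hamiltonian with gap $\Delta$ and $Q>0$ has an entangled thermal state for
\begin{equation}\label{eq:TQ}
T<T_Q:=\frac{\Delta}{\ln(1+2/\sqrt Q)} .
\end{equation}
For every even $n$, every $\Delta$ and every $Q\in(0,1]$ there is a nearest-neighbour chain with these parameters that is fully separable for all $T\ge T_Q$.
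\end{cor}

\begin{proof}
For the cut around qubit $j$ we have $1-|\mathbf b_j|^2=4s_1^2s_2^2$. Some qubit thus has $2s_1s_2\ge\sqrt Q$, and Theorem~\ref{th:gap}(i) applies. For the converse take $n/2$ uncoupled dimers, each with Hamiltonian $\Delta(\one-\proj\phi)$, where $\phi$ has $2s_1s_2=\sqrt Q$. Apply Theorem~\ref{th:gap}(ii) to each dimer.
\end{proof}

\bigskip

{\bf Observations:} Firstly, we can now decide the conjecture of \cite{MAVMM}. We measure entanglement by the relative entropy $E_R$, as in the examples that led to it. Let $E_R(\psi)=\varepsilon n$ for $n$ qubits, and let $h$ be the binary entropy. Comparing $\psi$ with the product of its marginals shows that $E_R$ is at most the sum of the one-qubit entropies. Some qubit therefore has $h(s_2^2)\ge\varepsilon$. If $\lambda\le1/2$ solves $h(\lambda)=\varepsilon$, the thermal state is entangled below
\begin{equation}\label{eq:conj}
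\frac{\Delta}{\ln\big(1+[\lambda(1-\lambda)]^{-1/2}\big)}=\frac{(2+o(1))\,\Delta}{\ln(1/\varepsilon)},
\end{equation}
where $o(1)$ refers to $\varepsilon\to0$. So the conjecture holds for extensive entanglement, for all Hamiltonians.

Conversely, the dimer chain with $h(s_2^2)=2\varepsilon$ has $E_R=\varepsilon n$. Indeed, the cut through all dimers gives the lower bound, and dephasing in the Schmidt bases gives the upper bound. This chain is fully separable above a temperature with the same asymptotic form (\ref{eq:conj}). Taking $\varepsilon=\varepsilon_n\to0$ gives nearest-neighbour chains with bounded, size-dependent couplings and gap $\Delta$. They have any prescribed sublinear growth of $E_R$, and their threshold tends to zero. Extensivity is thus exactly the growth rate that guarantees a nonzero threshold.

Secondly, more levels can be used when they are known. Let $r\ge2$ be at most the Schmidt rank, and sum the witnesses $W$ over all pairs of indices $k<l\le r$. The sum is $\Pi_r-r\proj{\Phi_r}$, where $\Pi_r$ projects on the first $r$ Schmidt vectors of each side and $\Phi_r$ is maximally entangled on them. It is bounded above by a projector of rank $r^2-1$, so its trace against $M$ is at most $x_1+\dots+x_{r^2-1}$. Hence, if
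\begin{equation}\label{eq:trunc}
x_1+\dots+x_{r^2-1}<\sum_{k,l\le r,\ k\ne l}s_ks_l ,
\end{equation}
one of the pair witnesses is negative and the state is distillable. When $r$ is the Schmidt rank, the right side is the bipartite robustness $R(\psi)$ \cite{VT,HN}. So only $r^2$ levels of the partition function matter. In particular, the bipartite condition of \cite{MAVMM} always detects distillable entanglement, which answers for two parties a question raised there.

Thirdly, the gap itself can be dropped. For one qubit, with Pauli matrices $\sigma_a$, consider the zero-temperature autocorrelation function at imaginary time $\beta$,
\begin{equation}
C(\beta)=\sum_{a=1}^3\bra\psi\sigma_a\,e^{-\beta(H-E_0)}\sigma_a\ket\psi .
\end{equation}
Let $\psi_B$ be the marginal of the other qubits. Then $\sum_a\sigma_a\proj\psi\sigma_a=2\,\one\otimes\psi_B-\proj\psi$. Moreover $\one\otimes\psi_B-\proj\psi$ is the partial transpose of $\proj v$, with $\ket v=s_2\ket{12}-s_1\ket{21}$. Therefore
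\begin{equation}\label{eq:C}
\bra vK^{T_A}\ket v=\tfrac12\,[C(\beta)-1].
\end{equation}
The thermal state thus violates the reduction criterion, and is distillable \cite{HH}, as soon as $C(\beta)<1$. Now let
\[
\chi=2\sum_a\sum_{i\ge1}\frac{|\bra{e_i}\sigma_a\ket\psi|^2}{E_i-E_0}
\]
be the local static susceptibility at $T=0$, where $\ket{e_i}$ are the excited states. From $e^{-y}\le1/(ey)$ we get $C(\beta)\le|\mathbf b|^2+\chi T/(2e)$. So $T<2e(1-|\mathbf b|^2)/\chi$ suffices, however small the gap is.

Finally, Theorem~\ref{th:gap}(i) extends to a degenerate ground space with projector $P_0$, if $P_0OP_0\propto P_0$ for all $O$ acting on $A$. This is the case for one site of a topological code. Each vector $\ket{kl}$ with $k,l\le2$ has the form $O\ket\psi$, so replacing $P_0$ by $\proj\psi$ in $K$ does not change $\tr WK$.

\bigskip

{\bf Extensive entanglement:} The filter $\Pi$ is nonlocal within $B$ and may succeed with exponentially small probability. We now show that for lattice systems much more survives. Let $H=\sum_Xh_X$ act on a finite subset of $\mathbb Z^\nu$, with sites of dimension at most $d$. Each term has norm at most $J$, and its support $X$ has diameter at most $r_0$ in the maximum metric. Translation invariance is not assumed. Constants may depend on $\nu,d,r_0,J,T$ and on the parameters named in each theorem, but never on the size.

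Given two orthonormal states $\ket1,\ket2$ of a site $j$, let $e_{ab}=\ket a\bra b$ act on $j$, and put
\begin{equation}
\Gamma(X)=\sum_{a,b\in\{1,2\}}e_{ab}Xe_{ab}.
\end{equation}
This is the partial transpose on $j$, compressed to the two levels. We say that $j$ has \emph{margin} $\eta>0$ if, for some choice of the levels, $\Gamma(K)$ has an eigenvalue at most $-\eta$. Let $\theta_j$ be the value of $\theta$ for the cut around $j$. Equation (\ref{eq:margin}) gives the margin $\theta_j-x$, and (\ref{eq:C}) gives the margin $(1-C(\beta))/2$.

\begin{theorem}\label{th:ext}
Suppose that $\nu=1$, or that the terms $h_X$ commute. Suppose that $N$ sites have margin $\eta$. There are constants $L,c>0$ such that the following hold.

(i) For each such site $j$, the reduced thermal state on the ball of radius $L$ around $j$ has a partial transpose on $j$ with an eigenvalue at most $-c$.

(ii) Across some cut, $\rho$ has distillable entanglement at least $cN$.
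\end{theorem}

\begin{proof}
We use the following locality property of imaginary-time evolution. Let $O$ be supported on a ball of radius $\ell$. Then $K^{\pm1/2}OK^{\mp1/2}$ has norm at most $G(\ell)\|O\|$. For every $\epsilon>0$ it is within $\epsilon\|O\|$ of an operator supported on the concentric ball of some radius $\ell'(\ell,\epsilon)$. Neither $G$ nor $\ell'$ depends on the size. For chains this is Araki's theorem \cite{Araki}; see \cite{PP} for the case without translation invariance. For commuting terms it is immediate, since only terms meeting the support of $O$ contribute.

Consider the Hermitian operator
\begin{align}
Y&=K^{-1/2}\,\Gamma(K)\,K^{-1/2}\nonumber\\
&=\sum_{a,b}\big(K^{-1/2}e_{ab}K^{1/2}\big)\big(K^{1/2}e_{ab}K^{-1/2}\big).
\end{align}
Let $v$ be a unit vector with $\bra v\Gamma(K)\ket v\le-\eta$. The vector $K^{1/2}v$ has norm at most one, so $Y$ also has an eigenvalue at most $-\eta$. By locality there is a Hermitian $Y'$, supported on a ball $\mathcal B$ of constant radius around $j$, with $\|Y-Y'\|\le\eta/4$. The spectral projector $P$ of $Y'$ for $(-\infty,-3\eta/4]$ is nonzero and supported on $\mathcal B$, and
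\begin{equation}
PYP\le-\tfrac\eta2P .
\end{equation}

This projector has a thermal weight bounded away from zero. For every unitary $U$ on $\mathcal B$,
\[
\tr\rho\,UPU^\dagger=\big\|(\rho^{1/2}U\rho^{-1/2})\rho^{1/2}P\big\|_2^2\le G^2\tr\rho P .
\]
The Haar average of the left side is at least $1/D_{\mathcal B}$, where $D_{\mathcal B}$ is the dimension of the ball. So $\tr\rho P\ge1/(D_{\mathcal B}G^2)$.

Now put $X=K^{-1/2}PK^{1/2}$. Then
\begin{equation}
\tr XX^\dagger\Gamma(\rho)=\tr\rho\,PYP\le-\frac{\eta}{2D_{\mathcal B}G^2}.
\end{equation}
We have $\|X\|\le G$ and $\|\Gamma(\rho)\|_1\le4$. By locality we may therefore replace $X$ by an operator $X'$ of bounded norm, supported on a ball $\mathcal B'$ of constant radius $L$, and lose at most half of this bound. The trace of $X'X'^\dagger$ on $\mathcal B'$ is bounded by a constant. Hence $\Gamma(\rho_{\mathcal B'})$ has an eigenvalue at most $-c'$, for a constant $c'>0$. This proves (i).

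The corresponding unit eigenvector involves only two levels of $j$. It can be written $(\one\otimes F)(\ket{12}-\ket{21})$, where $F$ maps a qubit into $\mathcal B'\setminus\{j\}$ and $\tr F^\dagger F=1$. Project $j$ on its two levels and apply the filter $F^\dagger$ to the rest of the ball. The unnormalised two-qubit output $\tau$ satisfies
\[
\tr\tau-2\bra\Phi\tau\ket\Phi=\tr W\tau\le-c' .
\]
So the filter succeeds with probability at least $c'$, and gives fidelity at least $(1+c')/2$. Twirling, recurrence and hashing \cite{BDSW} then distil Bell pairs at a positive rate depending only on $c'$.

Choose greedily at least $N/(4L+1)^\nu$ of the sites with disjoint balls, and let $A$ be the set of these sites. The protocols act on disjoint systems, and each is local with respect to the cut around $A$. Each output tends to a pure state of Bell pairs, so the joint output does too. The rates therefore add, which proves (ii).
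\end{proof}

For qubits and $T<T_Q$, choose $Q'<Q$ with $T<T_{Q'}$. At least $(Q-Q')n$ qubits have $1-|\mathbf b_j|^2\ge Q'$, and they share a positive margin. Every gapped chain thus has \emph{extensive} distillable entanglement at every $T<T_Q$, and by Corollary~\ref{cor} this range is optimal. Since (i) concerns bounded regions and has a uniform margin, it passes to the thermodynamic limit.

\bigskip

{\bf Higher dimensions:} For noncommuting terms and $\nu\ge2$, the locality property used above is not available. We can still bound the Schmidt number \cite{TH}, the least $r$ such that $\rho$ is a mixture of vectors of Schmidt rank at most $r$. Preparing $\rho$ exactly across the cut takes at least $\log_2r$ ebits.

\begin{theorem}\label{th:SN}
Let $H$ be as above, in any dimension $\nu$, with a unique ground state and gap $\Delta$. Suppose that $N$ sites have $\theta_j\ge\theta>e^{-\beta\Delta}$. There are constants $c,N_0>0$ such that, for $N\ge N_0$, the Schmidt number of $\rho$ across some cut is at least $\exp(cN^{1/(\nu+1)})$.
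\end{theorem}

\begin{proof}
Let $A$ consist of $m$ of these sites, at mutual distance at least $3\ell$. Write $w(O)=\bra\psi O^\dagger KO\ket\psi$.

We first show that $w$ nearly factorises. Let $O=\bigotimes_{j\in A}O_j$ with $\|O_j\|\le1/\theta$. Let $\mu$ and $\mu_j$ be the spectral measures of $H-E_0$ in the vectors $O\psi$ and $O_j\psi$. They are positive measures on $[0,\infty)$, and
\[
\hat\mu(t)=\int e^{-i\omega t}d\mu(\omega)=\bra\psi\prod_jO_j^\dagger(t)\prod_jO_j\ket\psi ,
\]
where $O(t)=e^{iHt}Oe^{-iHt}$. Below, $C,\zeta,v$ denote positive constants. We use two standard facts.
\begin{itemize}
\item The Lieb--Robinson bound \cite{LR}: $O_j^\dagger(t)$ is within $C\|O_j\|e^{\zeta(v|t|-\ell)}$ of an operator of no larger norm supported on the ball of radius $\ell$ around $j$.
\item Exponential clustering \cite{HK}: for operators $X,Y$ with supports $S,S'$ at distance at least $\ell$, the connected correlation in $\psi$ is at most $C|S||S'|\|X\|\|Y\|e^{-\zeta\ell}$.
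\end{itemize}
For $|t|\le\ell/2v$, replace each $O_j^\dagger(t)$ by its local approximation, split off the $m$ balls one at a time, and undo the replacements. This gives
\begin{equation}\label{eq:fact}
\Big|\hat\mu(t)-\prod_j\hat\mu_j(t)\Big|\le Cm^2\ell^{2\nu}\theta^{-2m}e^{-\zeta\ell/2}.
\end{equation}
For all other $t$ the left side is at most $2\theta^{-2m}$. The product $\prod_j\hat\mu_j$ is the Fourier transform of the convolution $\mu_*$ of the $\mu_j$, and $\int e^{-\beta\omega}d\mu_*=\prod_jw(O_j)$. Now
\[
\sech\beta\omega=\int\frac{e^{-i\omega t}\,dt}{2\beta\cosh(\pi t/2\beta)} ,
\]
and the kernel has unit mass and exponential tails. By (\ref{eq:fact}), the integrals of $\sech\beta\omega$ against $\mu$ and $\mu_*$ differ by at most $\delta=Cm^2\ell^{2\nu}\theta^{-2m}e^{-\zeta'\ell}$, for some constant $\zeta'>0$. Since $e^{-\beta\omega}\le\sech\beta\omega\le2e^{-\beta\omega}$ for $\omega\ge0$,
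\begin{equation}\label{eq:two}
\tfrac12\prod_jw(O_j)-\delta\le w(O)\le2\prod_jw(O_j)+\delta .
\end{equation}

Next we apply a rank inequality of the type used in \cite{TH}. On site $j$, in its own Schmidt basis, put $O^j_{ab}=\ket a\bra b/s_b$ for $a,b\in\{1,2\}$, and $F_j=O^j_{11}+O^j_{22}$. These operators have norm at most $1/s_2\le1/\theta$. For strings $\mathbf a,\mathbf b\in\{1,2\}^m$ put $O_{\mathbf{ab}}=\bigotimes_jO^j_{a_jb_j}$, and let $F=\bigotimes_jF_j=\sum_{\mathbf a}O_{\mathbf{aa}}$.

The vector $O_{\mathbf{ab}}\psi$ is the product of $\ket{\mathbf a}$ on $A$ and a vector on the complement that depends only on $\mathbf b$. So if $\phi$ has Schmidt rank at most $r$, the matrix $Z_{\mathbf{ab}}=\langle O_{\mathbf{ab}}\psi|\phi\rangle$ has rank at most $r$, and $|\tr Z|^2\le r\|Z\|_2^2$. If $K$ is a sum of such terms $\proj\phi$, summing gives
\begin{equation}\label{eq:rank}
w(F)\le r\sum_{\mathbf a,\mathbf b}w(O_{\mathbf{ab}}).
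\end{equation}

For one site, $O^j_{ab}\psi=\ket{ab}$ in the notation of Theorem~\ref{th:gap}. Hence $f_j:=w(F_j)=2\bra\Phi K\ket\Phi$ and $g_j:=\sum_{a,b}w(O^j_{ab})=\tr\Pi K$. We have $2\theta\le s_1^2+s_2^2\le g_j\le4$, and (\ref{eq:margin}) gives $f_j-g_j\ge2(\theta-x)$.

Choose $\ell=C_1m$, with the constant $C_1$ so large that $4^m\delta\le(2\theta)^m/4$ for all $m\ge1$. Then (\ref{eq:two}) and (\ref{eq:rank}) yield
\[
r\ge\frac{\frac12\prod_jf_j-\delta}{2\prod_jg_j+4^m\delta}\ge\frac19\Big(1+\frac{\theta-x}2\Big)^m .
\]
A greedy choice provides the set $A$ whenever $m(6C_1m+1)^\nu\le N$. So $m$ can be taken proportional to $N^{1/(\nu+1)}$.
\end{proof}

The cuts in Theorems~\ref{th:ext} and \ref{th:SN} have many components. There is thus no conflict with the finite Schmidt number of thermal chains across a single bond \cite{BCP}.

\bigskip

{\bf Example 1:} Take the flat spectrum $H=\Delta(\one-\proj\psi)$, with $\psi$ the Dicke state of $n$ qubits and $n/2$ excitations. This is the worst case studied in \cite{MAVMM}, where the threshold was found to vanish as $n\to\infty$. Each qubit is maximally mixed, so $\theta=1/3$. By Theorem~\ref{th:gap}, a qubit is entangled with the rest exactly when $T<\Delta/\ln3$, for every even $n$. The vanishing threshold is therefore a property of the test and not of the state.

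The flat spectrum also shows that Theorems~\ref{th:ext} and \ref{th:SN} need locality. For any $\psi$ and any cut, let $r=\lceil e^{\beta\Delta}-1\rceil$. Add $\sum_{k<r}s_k\ket{kk}$ to the vector (\ref{eq:phases}) restricted to indices $k,l\ge r$. The result has Schmidt rank at most $r$. Its phase average is $\proj\psi$ plus diagonal terms $s_ks_l\le1/r\le x/(1-x)$. So the Schmidt number of $\rho$ is at most $e^{\beta\Delta}$, whatever the size.

\bigskip

{\bf Example 2:} Local Hamiltonians can also defeat the earlier tests. Take a chain of $n\ge2$ cells, each with a control qubit and a pair of further qubits. Let $p_i$ project the $i$th control on $\ket1$, let $\Phi_i$ project the $i$th pair on a Bell state, and set
\[
\frac H\Delta=p_1+\sum_{i<n}(p_i-p_{i+1})^2+\sum_i(\one-p_i)(\one-\Phi_i).
\]
The ground state is unique, with energy $0$ and gap $\Delta$. All its controls are in $\ket0$ and all its pairs are Bell states, so $1+R=2^n$.

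Setting all controls to $\ket1$ gives $4^n$ product states of energy $\Delta$. The condition of \cite{MAVMM} therefore needs $x<2^{-n}$. The energy test \cite{Dowling} needs a mean energy below $\Delta$. Since there are at least $4^{n-1}$ states of energy $2\Delta$, this requires $x<2^{1-n}$. Both thresholds are $O(\Delta/n)$.

Theorems~\ref{th:gap} and \ref{th:ext} instead give extensive distillable entanglement for all $T<\Delta/\ln3$. This is the exact threshold. For fixed values of the controls, $K$ is proportional to a product of factors $\one$ and $\Phi_i+x(\one-\Phi_i)$, and these are separable for $x\ge1/3$.

\bigskip

{\bf Example 3:} Let $H=-\frac\Delta2\sum_iS_i$, where $S_i$ are the stabiliser generators of a graph state. For cluster states, \cite{MAVMM} obtained $x<\sqrt2-1\approx0.414$. At a site with $z\ge1$ neighbours, the three Pauli matrices flip $1$, $z$ and $z+1$ generators. The condition $C(\beta)<1$ thus reads
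\begin{equation}
x+x^z+x^{z+1}<1 .
\end{equation}
It holds up to $x\approx0.54$ on the line and $x\approx0.67$ on the square lattice, and Theorem~\ref{th:ext} applies throughout these ranges. Partial transposition thresholds of this kind are known for graph states \cite{HDB}. Here they follow from a condition valid for every Hamiltonian. They concern distillation across a cut, and so are consistent with the lower threshold for distilling the graph state itself \cite{Kay}.

\medskip

In conclusion, a gap and one mixed ground state marginal suffice for thermal entanglement, at a temperature that does not depend on the size or on the density of states. For qubits the optimal temperature in terms of $\Delta$ and $Q$ is (\ref{eq:TQ}). Below it the distillable entanglement is extensive for chains and commuting lattice models, and the Schmidt number is unbounded for all finite-range models.

Two questions remain open. We have not shown that the distillable entanglement is extensive for noncommuting Hamiltonians in two or more dimensions. Theorem~\ref{th:SN} is weaker than this, and it need not be stable under small perturbations of the state. We have also treated distillation only across a cut, so the multipartite form of the distillability question of \cite{MAVMM} is not answered here.

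\end{document}
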